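\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Coro}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Eg}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\sE}{\mathsf E}
\newcommand{\bg}{\mathbf g}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Schubert Calculus on a String of Beads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a manifestly positive Pieri rule for the torus-equivariant $K$-theory of the flag varieties of every simple group. One factor is an arbitrary Schubert class. The other is indexed by a product of consecutive simple reflections along an arm of the Dynkin diagram, taken in either order. For the symplectic group, the rule covers both families of special Schubert classes of every isotropic Grassmannian. The coefficients are weighted counts of games played with a row of beads, and one proof works for all Lie types. Positive rules of this kind were previously available in type $A$, and for Schubert divisors in general type.
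\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a simple, simply connected complex algebraic group, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. The classes $\cO^u$ of the opposite Schubert varieties form a basis of $K_T(G/B)$ over the representation ring $R(T)$. Write
\[
\cO^u\cdot\cO^v=\sum_{w\in W}N_{u,v}^w\,\cO^w .
\]
Anderson, Griffeth and Miller \cite{AGM} used a vanishing theorem to prove that
\begin{equation}\label{eq:AGM}
(-1)^{\ell(u)+\ell(v)-\ell(w)}N_{u,v}^w\in\cP:=\mathbb Z_{\ge0}[e^{-\alpha}-1:\alpha\text{ a simple root}].
\end{equation}
A central problem of Schubert calculus is to find formulas in which \eqref{eq:AGM} is visible term by term.

When $u$ is unrestricted, few such formulas are known. The Chevalley formula treats $\ell(v)=1$ in all types \cite{PiRa,GrRa,LP}. In type $A$, the Pieri rule is due to Sottile \cite{So} in cohomology and to Lenart and Sottile \cite{LS} in $K$-theory. Fan, Guo, Li and Xiong \cite{FGLX} recently found a positive equivariant rule, which extends to quantum $K$-theory; see also Naito, Nguyen and Sagaki \cite{NNS}. In the other classical types, Bergeron and Sottile \cite{BS} multiplied an arbitrary class by a special class of a maximal isotropic Grassmannian, in ordinary cohomology. The rules of \cite{PrRa,BKT,BR,Ra,LR} require both factors to come from the same Grassmannian.

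We give a positive Pieri rule in $K_T(G/B)$ for every $G$, with $u$ and $w$ unrestricted. Outside type $A$, we know of no earlier $K$-theoretic rule of this kind beyond divisors, even non-equivariantly.

\subsection{Bead game model and main result}\label{sec:model}
A \emph{string} is a sequence of nodes of the Dynkin diagram, labelled $1,\dots,l$, whose simple roots and fundamental weights satisfy
\[
\alpha_j=2\varpi_j-\varpi_{j-1}-\varpi_{j+1}\qquad(1\le j<l,\quad \varpi_0:=0).
\]
A node may receive more than one label. Any single node is a string. So are the following, in Bourbaki's numbering:
\begin{itemize}
\item $(1,\dots,n)$ in type $A_n$, and $(1,\dots,n-1)$ in type $B_n$;
\item $(1,\dots,n-1,n,n-1,\dots,1)$ in type $C_n$;
\item any arm in type $D$ or $E$, read from its end to the branch node;
\item $(1,2)$ and $(4,3,2)$ in type $F_4$, and $(1,2)$ in type $G_2$.
\end{itemize}
Put $\ep_j=\varpi_j-\varpi_{j-1}$ for $j\le l$ and $\ep_{l+1}=\ep_l-\alpha_l$, so that $\ep_{j+1}=s_j\ep_j=\ep_j-\alpha_j$.

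Fix a string and an index $k\le l$ such that the nodes $1,\dots,k$ are distinct. For $r\le k$, the reflections $s_1,\dots,s_{r-1}$ generate a symmetric group $S_r$ permuting $\ep_1,\dots,\ep_r$. Let $L_j=[G\times^B\mathbb C_{\ep_j}]$, and set
\[
\Lambda_k=\prod_{j=1}^k(1-yL_j),\qquad \Sigma_k=\prod_{j=1}^k\frac1{1-yL_j^{-1}} .
\]
For the standard strings of classical type, these are $\lambda_{-y}(\mathcal V_k)$ and $1/\lambda_{-y}(\mathcal V_k^\vee)$, where $\mathcal V_k$ is the tautological subbundle.

Call $w$ \emph{$r$-sorted} if $ws_j>w$ for all $j<r$. Every $w'\in W$ has a unique factorization
\begin{equation}\label{eq:fact}
w'=\bar w\cdot s_js_{j+1}\cdots s_{r-1}\cdot x,\qquad \bar w\ \ r\text{-sorted},\quad 1\le j\le r,\quad x\in S_{r-1},
\end{equation}
and the lengths add. We fix a reduced word for each element of $S_k$.

Let $\Gamma_r$ be the list of pairs $(\beta,h)$, with $\beta$ a positive root and $0\le h<\langle\ep_r,\beta^\vee\rangle$, in the order specified in Section~\ref{sec:alcove}. For the standard string of $C_n$, every $h$ is $0$ and the roots are
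\[
\ep_r-\ep_{r+1},\ \dots,\ \ep_r-\ep_n,\quad 2\ep_r,\quad \ep_r+\ep_j\ \ (j=n,n-1,\dots,1,\ j\ne r).
\]
An \emph{$r$-chain} from $w$ is a nonempty sublist $(\beta_1,h_1),\dots,(\beta_p,h_p)$ of $\Gamma_r$ such that $w^{(t)}=ws_{\beta_1}\cdots s_{\beta_t}$ has length $\ell(w)-t$ for every $t$. Its \emph{end} is $w'=w^{(p)}$, and its \emph{weight} is
\begin{equation}\label{eq:b}
b=w'\ep_r+\sum_{t=1}^p h_t\,w^{(t-1)}\beta_t .
\end{equation}

A \emph{position} consists of a row of $r$ black or white beads, an $r$-sorted element of $W$, and a word called the \emph{record}. To start a game at $w$, write $w=w^\circ x^\circ$ with $w^\circ$ $k$-sorted and $x^\circ\in S_k$. Take $k$ black beads, the element $w^\circ$, and the reduced word of $x^\circ$ as the record. New words are always written to the left of the record. There are three moves.
\begin{itemize}
\item \textbf{Rest.} Remove the last bead. If $m'$ black beads remain, record $s_{r-1}s_{r-2}\cdots s_{m'+1}$.
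\item \textbf{Drop.} This requires the last bead to be black and some bead to be white. Remove the last bead. If $m'$ black beads remain, record $s_{r-1}s_{r-2}\cdots s_{m'+2}$.
\item \textbf{Jump.} Paint the last bead white. Choose an $r$-chain from the current element, factor its end as in \eqref{eq:fact}, and replace the current element by $\bar w$. Read the word of $x$ from right to left. At a letter $s_i$, inspect the beads in places $i$ and $i+1$:
\begin{itemize}
\item[$\bullet\,\circ$] either exchange them or leave them, as you choose;
\item[$\bullet\,\bullet$] record $s_p$, where $p$ is the number of black beads in the first $i$ places;
\item[$\circ\,\circ$] do nothing;
\item[$\circ\,\bullet$] the jump is illegal.
\end{itemize}
The beads in places $j,\dots,r-1$ must now be black, or else the jump is illegal. Slide the last bead past them into place $j$.
\end{itemize}
In a \emph{$\Lambda$-game}, a jump is allowed only when the last bead is black. In a \emph{$\Sigma$-game}, drops are not allowed. A game ends when no bead is left. Its \emph{outcome} is the Demazure product of the final element with the record, in that order. Jumps decrease length, so there are finitely many games.

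The weight $\wt(\bg)$ of a game is the product of the weights of its moves, given in the following table. Here $a$ is the \emph{level} of the move, namely the image of $\ep_r$ under the current element before the move, and $b$ is the weight of the chosen chain.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|cccc}
&\text{black rest}&\text{white rest}&\text{drop}&\text{jump}\\ \hline
\Lambda\text{-game}&1-ye^a&1&1&ye^b\\
\Sigma\text{-game}&\dfrac1{1-ye^{-a}}&\dfrac{ye^{-a}}{1-ye^{-a}}&&\dfrac{e^{b-a}}{1-ye^{-a}}
\end{array}
\]
Let $n(\bg)$ be the total number of jumps and drops. Denote by $\mathcal G^\Lambda(w,u)$ and $\mathcal G^\Sigma(w,u)$ the sets of games that start at $w$ and have outcome $u$.

\begin{Th}\label{thm:main}
Let $\Theta$ be $\Lambda$ or $\Sigma$. For every $u\in W$,
\[
\cO^u\cdot\Theta_k=\sum_{w\in W}\ \sum_{\bg\in\mathcal G^\Theta(w,u)}(-1)^{\ell(w)-\ell(u)-n(\bg)}\wt(\bg)\,\cO^w .
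\]
\end{Th}

The proof takes place in the dual basis of ideal sheaves. Since $\Theta_k$ is symmetric, we may sort $w$, as in Knutson's descent cycling \cite{Kn}. We then multiply by one factor at a time, using the formula of Lenart and Postnikov \cite{LP}. In $K$-theory this produces terms of the wrong sign. The main point is that those terms assemble into a finite family of operators, one for each row of beads, and that this family satisfies recursions with the right signs.

\begin{Eg}\label{eg}
Take type $C_2$, $k=2$ and $w=s_2s_1s_2$. Write $z_j=e^{\ep_j}$. There are six $\Lambda$-games.
\[
\begin{array}{l|c|c}
\text{moves}&\text{outcome}&\text{signed weight}\\ \hline
\text{rest, rest}&s_2s_1s_2&(1-y/z_1)(1-y/z_2)\\
\text{rest, jump }(2\ep_1),\text{ rest}&s_1s_2&(1-y/z_1)\,yz_2\\
\text{rest, jump }(2\ep_1,\ep_1+\ep_2),\text{ rest}&s_2&-(1-y/z_1)\,yz_1\\
\text{jump }(2\ep_2),\text{ rest, rest}&s_2s_1&yz_1(1-y/z_2)\\
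\text{jump }(2\ep_2),\text{ drop, rest}&s_2&yz_1\\
\text{jump }(2\ep_2),\text{ jump }(2\ep_2),\text{ rest, rest}&s_1&y^2z_1z_2
\end{array}
\]
For instance, the coefficient of $\cO^w$ in $\cO^{s_2}\Lambda_2$ is $y^2$.
\end{Eg}

\subsection{Applications}
For $1\le i\le l$, let
\[
v_i=s_is_{i+1}\cdots s_k\quad(i\le k),\qquad v_i=s_is_{i-1}\cdots s_k\quad(i\ge k).
\]
Following the approach of \cite{FGLX} in type $A$, we recover the classes $\cO^{v_i}$ from their generating functions. In Section~\ref{sec:app} we attach to each game an explicit element $\Psi_i(\bg)$. It is a sum of products of factors $e^{-\gamma}$ and $e^{-\gamma}-1$, where each $\gamma$ is a sum of positive roots. In particular $\Psi_i(\bg)\in\cP$.

\begin{Th}\label{thm:Pieri}
Let $u,w\in W$ and $1\le i\le l$. Take $\Theta=\Lambda$ if $i\le k$, and $\Theta=\Sigma$ if $i>k$. Then
\[
(-1)^{\ell(u)+\ell(v_i)-\ell(w)}N_{u,v_i}^w=\sum_{\bg\in\mathcal G^\Theta(w,u)}\Psi_i(\bg).
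\]
\end{Th}

The rule descends to partial flag varieties. For symplectic groups it applies to all special classes.

\begin{Coro}\label{cor:partial}
Theorem~\ref{thm:Pieri} holds in $K_T(G/P)$ whenever $s_k\notin W_P$. On any variety of isotropic flags in symplectic $\mathbb C^{2n}$ having a step $V_k$, it gives a positive rule for multiplying an arbitrary Schubert class by the class of
\[
\{V_k\cap E_{2n-i}\neq0\}\quad(k\le i<2n)\qquad\text{or}\qquad\{\dim(V_k\cap E_{2n-i})>k-i\}\quad(1\le i\le k),
\]
where $E_\bullet$ is the opposite flag.
\end{Coro}

Our results have three limits. They do not solve the general Littlewood--Richardson problem. They do not treat the quantum product, for which \cite{FGLX} goes further in type $A$. In the orthogonal types, they do not cover the special classes whose words leave the string.

\subsection*{Organization of the paper}
Section~2 fixes conventions and states the Chevalley formula. Section~3 establishes the operator recursions, and Section~4 deduces Theorem~\ref{thm:main}. Section~5 proves Theorem~\ref{thm:Pieri} and Corollary~\ref{cor:partial}.

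\section{Preliminaries}

\subsection{Equivariant $K$-theory of flag varieties}
We refer to \cite{KK,GK} for the facts in this subsection. For weights, $\mu\le\nu$ means that $\nu-\mu$ is a sum of positive roots. If $\gamma\ge0$, then $e^{-\gamma}$ and $e^{-\gamma}-1$ lie in $\cP$. We extend scalars to the fraction field of $R(T)[y]$ when needed.

\subsubsection*{Dual bases}
Let $X_w=\overline{BwB/B}$, $\cO^u=[\cO_{\overline{B^-uB/B}}]$ and $\cI_w=[\cO_{X_w}(-\partial X_w)]$. The equivariant Euler characteristic satisfies
\[
\chi(\cO^u\cdot\cI_w)=\delta_{u,w},\qquad
\chi(\cO^u\cdot[\cO_{X_w}])=\begin{cases}1,&u\le w,\\0,&\text{otherwise.}\end{cases}
\]
So the coefficient of $\cO^w$ in $\cO^u\xi$ equals the coefficient of $\cI_u$ in $\cI_w\xi$.

The class $L_\mu=[G\times^B\mathbb C_\mu]$ restricts to $e^{w\mu}$ at the fixed point $w$. The variety $X_w$ is Cohen--Macaulay, and its dualizing sheaf has class $e^{-\rho}L_\rho\,\cI_w$, where $\rho$ is the sum of the fundamental weights.

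\subsubsection*{Demazure operators}
Operators act on the right, so $AB$ means first $A$ and then $B$. A class also denotes the operator of multiplication by that class. Let $D_i=\pi_i^*\pi_{i*}$, where $\pi_i$ is the $\mathbb P^1$-fibration of $G/B$ attached to the node $i$. Explicitly,
\begin{equation}\label{eq:loc}
(\xi D_i)|_w=\frac{\xi|_w-e^{w\alpha_i}\,\xi|_{ws_i}}{1-e^{w\alpha_i}} .
\end{equation}
The operator $D_i$ is idempotent and self-adjoint for $\chi$. Put $T_i=D_i-1$, so that $T_iD_i=D_iT_i=0$ and $T_i^2=-T_i$. Both families satisfy the braid relations, which defines $D_x$ and $T_x$ for $x\in W$. We have $[\cO_{X_w}]=\cI_eD_w$, $\ \cO^uD_i=\cO^{\min(u,us_i)}$, and
\begin{equation}\label{eq:T}
\cI_wT_i=\begin{cases}\cI_{ws_i},&ws_i>w,\\-\cI_w,&ws_i<w.\end{cases}
\end{equation}
By \eqref{eq:loc}, $D_i$ commutes with every $s_i$-invariant expression in the classes $L_\mu$. The same formula gives
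\begin{equation}\label{eq:cross}
D_iL_i=L_{i+1}T_i,\qquad T_iL_{i+1}=L_iD_i\qquad(1\le i<k).
\end{equation}

\subsection{Weights on a string and alcove paths}\label{sec:alcove}

\begin{Lemma}\label{lem:weights}
Let $r\le k$ and $i\le l$.
\begin{enumerate}
\item The positive roots $\beta$ with $\langle\ep_r,\beta^\vee\rangle<0$ are the roots $\ep_j-\ep_r$ with $j<r$. For them the pairing is $-1$.
\item If $w$ is $r$-sorted, then $w\ep_1>\dots>w\ep_r$, and $w\ep_j\le\ep_j$ for $j\le r$.
\item If an $r$-chain from $w$ has end $w'$ and weight $b$, then $b\le w'\ep_r$, $\ w'\ep_r>w\ep_r$, and $w'\ep_j\ge w\ep_j$ for $j<r$.
\item The only minimal coset representative of length $i$ for the stabilizer of $\varpi_1$ is $s_i\cdots s_1$. Every weight in $W\varpi_1\setminus\{\ep_1,\dots,\ep_i\}$ is $\le\ep_{i+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\ep_r=c\varpi_1$ with $c=s_{r-1}\cdots s_1$. A negative pairing forces $c^{-1}\beta<0$, and the positive roots with this property are the ones listed.

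(2) A sorted element keeps the positive roots of $S_r$ positive, which gives the first claim. For a reduced word $w=s_{i_1}\cdots s_{i_p}$, we have $\ep_j-w\ep_j=\sum_t\langle\ep_j,\gamma_t^\vee\rangle\alpha_{i_t}$, where the $\gamma_t$ are the positive roots made negative by $w$. These pairings are nonnegative by (1).

(3) Each $w^{(t-1)}\beta_t$ is a negative root, so \eqref{eq:b} gives $b\le w'\ep_r$. By (1), $\langle\ep_j,\beta_t^\vee\rangle\ge0$ for $j<r$, and $\langle\ep_r,\beta_t^\vee\rangle>0$ by definition. Now use $w^{(t)}\ep_j=w^{(t-1)}\ep_j-\langle\ep_j,\beta_t^\vee\rangle w^{(t-1)}\beta_t$.

(4) Reduced words of minimal representatives correspond to sequences of simple reflections that successively lower $\varpi_1$. For $j\le l$, the only simple reflection that lowers $\ep_j=\varpi_j-\varpi_{j-1}$ is $s_j$.
\end{proof}

The hyperplanes $H_{\beta,m}=\{\nu:\langle\nu,\beta^\vee\rangle=m\}$, for $\beta>0$ and $m\in\mathbb Z$, cut the real weight space into alcoves. Let $A_\circ$ be the fundamental alcove. By Lemma~\ref{lem:weights}(1), the hyperplanes separating $A_\circ$ from $A_\circ-\ep_r$ are of two kinds:
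\[
H_{\beta,-h}\quad(0\le h<\langle\ep_r,\beta^\vee\rangle),\qquad\qquad H_{\ep_j-\ep_r,\,1}\quad(j<r).
\]
Those of the second kind pass through $-\ep_r$. They are exactly the hyperplanes separating $A_\circ-\ep_r$ from $A'=s_{r-1}\cdots s_1A_\circ-\ep_r$. Hence there is a shortest alcove path from $A_\circ$ to $A_\circ-\ep_r$ through $A'$, and it crosses the hyperplanes of the second kind last. Fix such a path, and order $\Gamma_r$ as the path crosses the hyperplanes $H_{\beta,-h}$.

\begin{Th}[{Lenart--Postnikov \cite[Theorem 6.1]{LP}}]\label{thm:LP}
Let $\lambda$ be a weight. Let $\hat r_1,\hat r_2,\dots$ be the reflections in the hyperplanes crossed by a shortest alcove path from $A_\circ$ to $A_\circ-\lambda$, and let $\beta_1,\beta_2,\dots$ be the corresponding positive roots. Then
\[
[\cO_{X_w}]\,L_{-\lambda}=\sum_J(-1)^{\#\{t\in J\,:\,\langle\lambda,\beta_t^\vee\rangle<0\}}\,e^{-\mu(J)}\,[\cO_{X_{w_J}}].
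\]
The sum is over the sets $J=\{t_1<\dots<t_p\}$ for which $w\gtrdot ws_{\beta_{t_1}}\gtrdot\dots\gtrdot ws_{\beta_{t_1}}\cdots s_{\beta_{t_p}}=:w_J$ is a saturated Bruhat chain, and $\mu(J)=-w\hat r_{t_1}\cdots\hat r_{t_p}(-\lambda)$.
\end{Th}

Grothendieck--Serre duality sends $[\cO_{X_w}]$ to $(-1)^{\ell(w)}e^{-\rho}L_\rho\cI_w$, and it inverts characters and line bundles. Applying it to Theorem~\ref{thm:LP}, we obtain
\begin{equation}\label{eq:LPdual}
\cI_wL_\lambda=\sum_J(-1)^{\#\{t\in J\,:\,\langle\lambda,\beta_t^\vee\rangle>0\}}\,e^{\mu(J)}\,\cI_{w_J}.
\end{equation}

\section{Recursions for the operators $\sE_{r,S}$}

\subsection{The Chevalley formula for sorted elements}

\begin{Prop}\label{prop:Monk}
If $w$ is $r$-sorted, then
\[
\cI_w(L_r-e^{w\ep_r})=\sum(-1)^p\,e^b\;\cI_{\bar w}\,D_jD_{j+1}\cdots D_{r-1}\,T_x .
\]
The sum is over the $r$-chains from $w$. Here $p$ is the length of the chain, $b$ is its weight, and its end is factored as in \eqref{eq:fact}.
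\end{Prop}

\begin{proof}
Use \eqref{eq:LPdual} with $\lambda=\ep_r$ and the path fixed above. Split each $J$ into a head and a tail, consisting of the hyperplanes of the first and second kind respectively. The tail does not affect the sign. It does not affect $\mu(J)$ either, since its reflections fix $-\ep_r$. The reflection in $H_{\beta,-h}$ is $\nu\mapsto s_\beta\nu-h\beta$, so a nonempty head is an $r$-chain whose weight \eqref{eq:b} is $\mu(J)$. If the head is empty, so is the tail, because $w$ is sorted. Therefore
\[
\cI_w(L_r-e^{w\ep_r})=\sum(-1)^pe^b\,\cI_{w'}R,
\]
where $\cI_{w'}R$ is the sum of $\cI_{w''}$ over all tails leading from $w'$ to some $w''$.

Write $w'=\bar wz$ with $z=s_j\cdots s_{r-1}x\in S_r$. Every head starting at $z$ is empty, since the inversions of $z$ are roots of $S_r$. Thus \eqref{eq:LPdual} gives $\cI_zL_r=e^{\ep_j}\cI_zR$. On the other hand, \eqref{eq:cross} gives
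\[
\cI_zL_r=\cI_eT_j\cdots T_{r-1}L_rT_x=e^{\ep_j}\,\cI_eD_j\cdots D_{r-1}T_x .
\]
So $\cI_zR=\cI_eD_j\cdots D_{r-1}T_x$. The linear map $\cI_z\mapsto\cI_{\bar wz}$, $z\in S_r$, commutes with $R$ and with $T_1,\dots,T_{r-1}$, because $\ell(\bar wz)=\ell(\bar w)+\ell(z)$. The result follows.
\end{proof}

\subsection{The bead operators}
We treat both kinds of game together by setting
\[
\begin{array}{lll}
\phi(z)=1-yz,&\psi(z)=1&\text{if }\Theta=\Lambda,\\[2pt]
\phi(z)=z/(z-y),\quad&\psi(z)=y/(z-y)\quad&\text{if }\Theta=\Sigma .
\end{array}
\]
Encode a row of $r$ beads by the set $S\subseteq[r]=\{1,\dots,r\}$ of its black places, and let $m=|S|$. Let $x_S\in S_r$ be the permutation whose one-line notation lists $S$ in increasing order and then $[r]\setminus S$ in increasing order. Let $w_0[a,b]$ be the longest permutation of $\{a,\dots,b\}$. Define
\[
\sE_{r,S}=D_{x_S}\ \prod_{j=1}^m\phi(L_j)\prod_{j=m+1}^r\psi(L_j)\ T_{w_0[m+1,r]} .
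\]
In particular, $\sE_{k,[k]}=\Theta_k$ and $\sE_{0,\varnothing}=1$.

\begin{Lemma}\label{lem:left}
For $1\le i<r$,
\[
T_i\,\sE_{r,S}=\begin{cases}
\sE_{r,s_iS}-\sE_{r,S},& i\in S,\ i+1\notin S,\\
\sE_{r,S}\,T_p\ \text{ with }p=|S\cap[i]|,& i\in S,\ i+1\in S,\\
-\sE_{r,S},& i\notin S,\ i+1\notin S,\\
0,& i\notin S,\ i+1\in S.
\end{cases}
\]
If $r\notin S$ and $j\le r$, then
\[
D_j\cdots D_{r-1}\,\sE_{r,S}=\begin{cases}\sE_{r,\,(S\cup\{r\})\setminus\{j\}},&\{j,\dots,r-1\}\subseteq S,\\0,&\text{otherwise.}\end{cases}
\]
\end{Lemma}

\begin{proof}
In the first case $s_ix_S=x_{s_iS}>x_S$, so $D_i\sE_{r,S}=\sE_{r,s_iS}$. In the fourth case $s_ix_S<x_S$, and $T_iD_i=0$.

In the other two cases $s_ix_S=x_Ss_p>x_S$ with $p=x_S^{-1}(i)\ne m$. Hence $T_iD_{x_S}=D_{x_S}T_p$, and $T_p$ commutes with the product of the factors $\phi$ and $\psi$. If $p<m$, it also commutes with $T_{w_0[m+1,r]}$. If $p>m$, it multiplies that operator by $-1$.

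The first and third cases say that, when $i+1\notin S$, the operator $D_i\sE_{r,S}$ equals $\sE_{r,s_iS}$ if $i\in S$ and equals $0$ if $i\notin S$. Applying this for $i=r-1,\dots,j$ proves the last formula.
\end{proof}

\begin{Lemma}\label{lem:peel}
Let $r\geq1$, $S'=S\setminus\{r\}$ and $m'=|S'|$. Put $\sE^\circ=\sE_{r-1,S'}\,T_{r-1}\cdots T_{m'+1}$. Then
\[
\sE_{r,S'}=\psi(L_r)\,\sE^\circ .
\]
If $r\in S$, then
\[
\sE_{r,S}=\phi(L_r)\,\sE^\circ+\begin{cases}\sE_{r-1,S'}\,T_{r-1}\cdots T_{m'+2},&\Theta=\Lambda\text{ and }S\ne[r],\\0,&\text{otherwise.}\end{cases}
\]
\end{Lemma}

\begin{proof}
We use the length-additive factorizations
\begin{equation}\label{eq:w0}
w_0[a,r]=w_0[a,r-1]\cdot s_{r-1}\cdots s_a=s_{r-1}\cdots s_a\cdot w_0[a+1,r].
\end{equation}
Since $x_{S'}\in S_{r-1}$, the class $L_r$ commutes with $D_{x_{S'}}$. This and \eqref{eq:w0} give the first formula.

Now let $r\in S$, so that $m=m'+1$. Put $c=s_{r-1}\cdots s_m$ and $\Omega=T_{w_0[m+1,r]}$. Then $D_{x_S}=D_{x_{S'}}D_c$, and $D_c$ commutes with $L_1,\dots,L_{m-1}$. By \eqref{eq:cross} and \eqref{eq:w0},
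\[
D_cL_m=L_rT_c,\qquad T_c\Omega=T_{w_0[m,r]} .
\]

Suppose $\Theta=\Sigma$. Then $\phi(L_m)=y^{-1}L_m\psi(L_m)$, and $\psi(L_m)\cdots\psi(L_r)$ commutes with $D_c$. Hence
\[
D_c\,\phi(L_m)\psi(L_{m+1})\cdots\psi(L_r)\,\Omega=\psi(L_m)\cdots\psi(L_{r-1})\,\phi(L_r)\,T_{w_0[m,r]},
\]
which proves the claim.

Suppose $\Theta=\Lambda$. The case $m=r$ is immediate, so let $m<r$. Expanding $D_i=T_i+1$ from the right gives
\[
D_c=T_c+\sum_{p=m}^{r-1}(D_{r-1}\cdots D_{p+1})(T_{p-1}\cdots T_m).
\]
For $p<r-1$, the factor $D_{p+1}$ commutes with $T_{p-1},\dots,T_m$, and $D_{p+1}\Omega=0$. So only the summand $p=r-1$ survives multiplication by $\Omega$, and
\[
D_c(1-yL_m)\Omega=(1-yL_r)\,T_{w_0[m,r]}+T_{s_{r-1}w_0[m,r]} .
\]
Finally, $s_{r-1}w_0[m,r]=w_0[m,r]s_m=w_0[m,r-1]\cdot s_{r-1}\cdots s_{m+1}$, with lengths adding.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By duality, it suffices to prove
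\begin{equation}\label{eq:goal}
\cI_w\Theta_k=\sum_{u\in W}\ \sum_{\bg\in\mathcal G^\Theta(w,u)}(-1)^{\ell(w)-\ell(u)-n(\bg)}\wt(\bg)\,\cI_u .
\end{equation}
To a position with current element $w_1$, beads $(r,S)$ and record $\mathbf z=s_{i_1}\cdots s_{i_q}$, attach the class $\cI_{w_1}\sE_{r,S}T_{\mathbf z}$, where $T_{\mathbf z}=T_{i_1}\cdots T_{i_q}$. Since $\Theta_k$ commutes with $T_1,\dots,T_{k-1}$, the starting position has class $\cI_w\Theta_k$.

\subsection{One move}
Consider a position with $r\ge1$, and let $a=w_1\ep_r$. Put $g=\phi$ if $r\in S$, and $g=\psi$ otherwise. By Lemma~\ref{lem:peel}, the class of the position is $\cI_{w_1}g(L_r)\sE^\circ T_{\mathbf z}$, plus the class of the position reached by a drop when a drop is allowed.

We have
\[
g(z)=g(e^a)-\kappa\,(z-e^a)\,\psi(z),\qquad
\kappa=\begin{cases}y,&\Theta=\Lambda,\ r\in S,\\0,&\Theta=\Lambda,\ r\notin S,\\ (e^a-y)^{-1},&\Theta=\Sigma.\end{cases}
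\]
Proposition~\ref{prop:Monk} and the first formula of Lemma~\ref{lem:peel} therefore give
\[
\cI_{w_1}g(L_r)\sE^\circ=g(e^a)\,\cI_{w_1}\sE^\circ+\sum(-1)^{p-1}\kappa e^b\;\cI_{\bar w}D_j\cdots D_{r-1}T_x\,\sE_{r,S'},
\]
where the sum is over the $r$-chains from $w_1$. The first term is the rest, with the weight in the table. In the sum, apply the first part of Lemma~\ref{lem:left} to the letters of $x$ from right to left, and then apply its second part. The surviving terms are exactly the legal jumps, and $\kappa e^b$ is their weight.

Thus the class of a position is a signed sum, over the legal moves, of the weight of the move times the class of the new position. We iterate until $r=0$. By \eqref{eq:T}, a final position with outcome $u$ has class $(-1)^{\ell(w_1)+|\mathbf z|-\ell(u)}\cI_u$, where $|\mathbf z|$ is the number of letters in the record. This proves \eqref{eq:goal} up to the sign of each game.

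\subsection{The signs}
Define the \emph{size} of a position to be
\[
\ell(w_1)+\ell(x_S)+\binom{r-|S|}2+|\mathbf z| .
\]
It equals $\ell(w)$ at the start. If $r\in S$, then $\ell(x_S)=\ell(x_{S'})+r-|S|$. It follows that a rest preserves the size, and so does painting the last bead white. A drop lowers the size by one and has sign $+1$.

In a jump, the chain lowers the length of the current element by $p$ and contributes the sign $(-1)^{p-1}$. The letters of $s_j\cdots s_{r-1}x$ are then transferred from that element to the beads or to the record. In Lemma~\ref{lem:left}, a transfer with sign $+1$ preserves the total size, and a transfer with sign $-1$ lowers it by one.

So a move that lowers the size by $d$ has sign $(-1)^d$ if it is a rest, and $(-1)^{d-1}$ if it is a jump or a drop. Together with the sign of the final position, this gives $(-1)^{\ell(w)-\ell(u)-n(\bg)}$. \qed

\section{Applications}\label{sec:app}

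\subsection{Extracting the special classes}
For a rational function $f$ of $y$, let $\Res f$ be the constant term of its Laurent expansion at $0$ minus the constant term of its expansion at $\infty$. Note that $\Res$ vanishes on polynomials. In type $A$, the first formula below is a form of the Euler characteristic formula in \cite[Section 5.1]{FGLX}.

\begin{Lemma}\label{lem:special}
We have
\[
\cO^{v_i}=\Res\frac{\Lambda_k}{\prod_{j\le i}(1-ye^{\ep_j})}\quad(i\le k),\qquad
\cO^{v_i}=\Res\Big(\Sigma_k\prod_{j\le i}(1-ye^{-\ep_j})\Big)\quad(k\le i\le l).
\]
\end{Lemma}

\begin{proof}
For $1\le m\le k$, formula \eqref{eq:loc} gives $\Lambda_mD_m=\Lambda_{m-1}$, and every other Demazure operator fixes the class $\Lambda_m$. Read a reduced word of $w$ from right to left. We get
\[
\chi(\Lambda_k[\cO_{X_w}])=(\Lambda_kD_{w^{-1}})|_e=\prod_{j\le m}(1-ye^{\ep_j}),
\]
where $m\ge0$ is minimal with $s_{m+1}\cdots s_k\le w$. Divide by $\prod_{j\le i}(1-ye^{\ep_j})$ and apply $\Res$. The result is $1$ if $m<i$, that is, if $v_i\le w$, and it is $0$ otherwise. These pairings characterize $\cO^{v_i}$.

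For the second formula, first let $k=1$. The right side is then $\prod_{j\le i}(1-e^{-\ep_j}L_1)$. Consider the opposite Schubert variety of $s_{j-1}\cdots s_1$ in the flag variety attached to $\varpi_1$. By Lemma~\ref{lem:weights}(4), it contains a single Schubert divisor. The extremal Pl\"ucker coordinate of weight $\ep_j$ vanishes exactly on that divisor, to order $\langle\ep_j,\alpha_j^\vee\rangle=1$. Schubert varieties are normal, so the zero scheme is reduced. Hence $\cO^{s_{j-1}\cdots s_1}(1-e^{-\ep_j}L_1)=\cO^{s_j\cdots s_1}$, which settles $k=1$.

Now apply $D_1\cdots D_{k-1}$. It sends $\cO^{s_i\cdots s_1}$ to $\cO^{s_i\cdots s_k}$, and \eqref{eq:loc} shows that $D_m$ sends the class $\Sigma_m$ to $\Sigma_{m+1}$.
\end{proof}

Let $c_1\ge\dots\ge c_p$ be weights, with $p\ge1$, and put $c_j=c_p$ for $j>p$. Let $f_1,\dots,f_q$ be factors, each of the \emph{first kind} $1-ye^{a_j}$ or of the \emph{second kind} $ye^{a_j}$. Call these data \emph{admissible} if $a_j\le c_j$ for all $j$, and if moreover $q\ge p$ or some factor is of the second kind.

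Consider walks of $q$ steps on the symbols $P_m$ $(m\ge0)$ and $Q_m$ $(m\ge1)$. The possible $j$-th steps and their weights are as follows, with $a=a_j$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
f_j&P_m\to P_{m+1}&P_m\to Q_{m+1}&Q_m\to Q_m&Q_m\to Q_{m+1}\\ \hline
1-ye^a&1&e^{a-c_{m+1}}-1&e^{a-c_m}-1&e^{a-c_{m+1}}\\
ye^a&0&e^{a-c_{m+1}}&e^{a-c_m}&e^{a-c_{m+1}}
\end{array}
\]
Let $\Psi(c;f)$ be the sum, over all walks from $P_0$ to $Q_p$, of the product of the step weights.

\begin{Lemma}\label{lem:walk}
Suppose the data are admissible and have $F$ factors of the first kind. Then every step weight in $\Psi(c;f)$ lies in $\cP$, and
\[
\Res\frac{f_1\cdots f_q}{\prod_{j\le p}(1-ye^{c_j})}=(-1)^{F-p+1}\,\Psi(c;f).
\]
\end{Lemma}

\begin{proof}
Before the $j$-th step, the index $m$ is at most $j-1$. Hence $a_j\le c_j\le c_{m+1}$, and also $a_j\le c_m$ if $m\ge1$. This proves the first claim.

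Interpret the symbols as the polynomials $P_m=\prod_{j\le m}(1-ye^{c_j})$ and $Q_m=P_{m-1}-P_m=ye^{c_m}P_{m-1}$. Then
\begin{align*}
P_m\,ye^a&=e^{a-c_{m+1}}Q_{m+1},\\
P_m(1-ye^a)&=P_{m+1}-(e^{a-c_{m+1}}-1)Q_{m+1},\\
Q_m\,ye^a&=e^{a-c_m}Q_m-e^{a-c_{m+1}}Q_{m+1},\\
Q_m(1-ye^a)&=-(e^{a-c_m}-1)Q_m+e^{a-c_{m+1}}Q_{m+1}.
\end{align*}
These identities expand $f_1\cdots f_q$ as a sum over walks. By induction on $q$, a walk ending at $Q_m$ has sign $(-1)^{F-m+1}$. Evaluating at $0$ and $\infty$ gives $\Res(Q_m/P_p)=\delta_{m,p}$ for $m\le p$, and $Q_m/P_p$ is a polynomial for $m>p$. The term $P_q$ occurs only when all factors are of the first kind. In that case $q\ge p$, so $\Res(P_q/P_p)=0$.
\end{proof}

\subsection{The Pieri rule for $K_T(G/B)$}
We next show that every game yields admissible data. The key observation is that a white bead never moves to the right. Indeed, an exchange moves it to the left, and the slide at the end of a jump passes only black beads.

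\begin{Lemma}\label{lem:Lgame}
The weight of a $\Lambda$-game can be written as $f_1\cdots f_q$, with one factor of the first kind for each black rest and one of the second kind for each jump, in such a way that $a_j\le\ep_j$ for all $j$. If there is no jump, then $q=k$.
\end{Lemma}

\begin{proof}
Exactly one bead is removed from each place $r\in[k]$, and each bead contributes at most one factor. We claim that the bead removed from place $r$ contributes an exponent $\le\ep_r$. For a black rest, this is Lemma~\ref{lem:weights}(2). If the bead jumped into place $j$ with weight $b$, then $b\le\bar w\ep_j\le\ep_j$ by Lemma~\ref{lem:weights}(2) and (3). It is white from then on, so $r\le j$ and $b\le\ep_r$.

List the factors by increasing $r$. The $j$-th factor then has $r\ge j$, which gives $a_j\le\ep_j$. A game without jumps consists of $k$ black rests.
\end{proof}

For a $\Lambda$-game $\bg$ and $i\le k$, we define
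\[
\Psi_i(\bg)=\Psi(\ep_1,\dots,\ep_i;\,f_1,\dots,f_q).
\]
These data are admissible by Lemma~\ref{lem:Lgame}.

\begin{Lemma}\label{lem:Sgame}
In a $\Sigma$-game $\bg$, the levels of the successive moves strictly increase. Let $A$ be the set of levels, and let $U\subseteq A$ be the set of levels of the jumps made by a black bead. Then $|A|=k+n(\bg)$, and
\[
\wt(\bg)=e^{-\gamma}\,\frac{\prod_{a\in U}ye^{-a}}{\prod_{a\in A}(1-ye^{-a})}\qquad\text{for some }\gamma\ge0 .
\]
\end{Lemma}

\begin{proof}
Consider a jump from $w$ to $\bar w$, whose chain ends at $w'$. The weights $\bar w\ep_1>\dots>\bar w\ep_r$ are a rearrangement of $w'\ep_1,\dots,w'\ep_r$. By Lemma~\ref{lem:weights}(2) and (3), at least $p$ of them are $\ge w\ep_p$, and all of them are $>w\ep_r$. Thus
\begin{equation}\label{eq:mono}
\bar w\ep_p\ge w\ep_p\quad(p\le r),\qquad\bar w\ep_r>w\ep_r .
\end{equation}
So the level increases after a jump. It increases after a rest because the current element is sorted. There are $k$ rests, whence $|A|=k+n(\bg)$.

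Pair each jump with the next move made by the same bead as last bead. This is a bijection from the jumps to the moves made by white beads. Suppose the jump has weight $b$. Just after it, the place $p$ of the bead and the current element $w$ satisfy $b\le w\ep_p$, by Lemma~\ref{lem:weights}(3). This inequality persists, by \eqref{eq:mono} and because the bead moves only to the left. So the paired move has a level $a'\ge b$.

Finally, the number of white rests is $|U|$. Multiplying the entries of the table gives the formula, with $\gamma=\sum(a'-b)$ summed over all jumps.
\end{proof}

For a $\Sigma$-game $\bg$ and $i\geq k$, cancel the common factors $1-ye^{-\ep_j}$ in
\[
\frac{\prod_{a\in U}ye^{-a}\ \prod_{j\le i}(1-ye^{-\ep_j})}{\prod_{a\in A}(1-ye^{-a})}.
\]
If no denominator remains, put $\Psi_i(\bg)=0$. Otherwise let $c_1>\dots>c_p$ be the exponents left in the denominator. List the numerator as $f_1,\dots,f_q$, with the factors of the second kind first and each kind in decreasing order of exponent. We define
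\[
\Psi_i(\bg)=e^{-\gamma}\,\Psi(c;f).
\]

These data are admissible. Indeed $A\subseteq W\varpi_1$, so Lemma~\ref{lem:weights}(4) gives $c_p>-\ep_j$ for all $j\le i$. This bounds the factors of the first kind. It also shows that $c_1,\dots,c_p$ are the $p$ largest elements of the chain $-A$. The exponents of the second kind are distinct elements of that chain, so the $j$-th of them is $\le c_j$. If $U$ is empty, then there is no jump, so $|A|=k\le i$ and $q\ge p$.

\begin{proof}[Proof of Theorem \ref{thm:Pieri}]
Apply the operations of Lemma~\ref{lem:special} to both sides of Theorem~\ref{thm:main}. The left side becomes $\cO^u\cO^{v_i}$. By Lemma~\ref{lem:walk}, a game $\bg$ contributes
\[
(-1)^{\ell(w)-\ell(u)-n(\bg)}\,(-1)^{F-p+1}\,\Psi_i(\bg)
\]
to $N_{u,v_i}^w$. A $\Sigma$-game whose denominator cancels completely contributes $0$.

In a $\Lambda$-game, each of the $k$ black beads is used up by exactly one black rest, jump or drop. Thus $F+n(\bg)=k$, while $p=i$. In a $\Sigma$-game, $F-p=i-|A|=i-k-n(\bg)$. Since $\ell(v_i)=|i-k|+1$, the sign is $(-1)^{\ell(u)+\ell(v_i)-\ell(w)}$ in both cases.
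\end{proof}

In Example~\ref{eg}, the two games with outcome $s_2$ give
\[
N_{s_2,\,s_1s_2}^{s_2s_1s_2}=e^{-2\ep_1},\qquad N_{s_2,\,s_2}^{s_2s_1s_2}=-e^{-\ep_1-\ep_2}.
\]

Setting all characters equal to $1$ gives a positive rule for $K(G/B)$. Games without jumps then contribute $0$. A $\Lambda$-game with $J\ge1$ jumps and $F$ black rests contributes $\binom{J-1}{i-1-F}$. A $\Sigma$-game with at least one jump contributes $\binom{|U|-1}{|A|-i-1}$.

\subsection{The Pieri rule for $K_T(G/P)$}

\begin{proof}[Proof of Corollary \ref{cor:partial}]
Pullback along $G/B\to G/P$ is an injective $R(T)$-algebra homomorphism. It sends the Schubert basis to the classes $\cO^u$ indexed by minimal coset representatives. By Lemma~\ref{lem:special}, $\cO^{v_i}$ is fixed by every Demazure operator other than $D_k$. So $v_i$ is a minimal representative when $s_k\notin W_P$, and the structure coefficients of $K_T(G/P)$ with factor $\cO^{v_i}$ are among those of Theorem~\ref{thm:Pieri}.

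In type $C_n$, take the string of length $2n-1$. Then $\ep_1,\dots,\ep_{2n}$ are the weights of $\mathbb C^{2n}$, and $E_{2n-i}$ is spanned by the weight vectors of $\ep_{i+1},\dots,\ep_{2n}$. The fixed point $v_i$ of the isotropic Grassmannian has weights $\ep_1,\dots,\ep_{k-1},\ep_{i+1}$ if $k\le i\le 2n-k$, and $\{\ep_1,\dots,\ep_{k+1}\}\setminus\{\ep_i\}$ if $i\le k$. If $i>2n-k$, its weights are $\ep_1,\dots,\ep_k$ with $\ep_{2n-i}$ replaced by $\ep_{i+1}=-\ep_{2n-i}$. In each case this is the Bruhat-minimal fixed point of the special Schubert variety in the statement, whose class is therefore $\cO^{v_i}$.
\end{proof}

\end{document}
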